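\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\NON}{{\mathsf{NON}}}
\newcommand{\non}{\operatorname{\mathsf{non}}}
\newcommand{\cf}{\operatorname{\mathsf{cf}}}
\newcommand{\dom}{\operatorname{\mathsf{dom}}}
\newcommand{\CH}{{\mathsf{CH}}}
\newcommand{\GCH}{{\mathsf{GCH}}}
\DeclareMathOperator*{\Lim}{Lim}
\newcommand{\N}{{\mathcal N}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\ctbl}{[2^\omega]^{\leq\aleph_0}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Continuous images of sets of reals when the continuum is large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
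We show that, consistently with an arbitrarily large continuum, there is a
non-null set of size $\aleph_1$ and every uncountable set of reals can be
continuously mapped onto a superset of any given set of size $\aleph_1$. This
extends a theorem of Bartoszy\'nski and Shelah from $2^{\aleph_0}=\aleph_2$ to
every value of cofinality at least $\omega_2$. No other value is possible.
\end{abstract}
\maketitle

\section{Introduction}

Let $\J$ be a proper $\sigma$-ideal on a Polish space $W$ that contains all
singletons. We do not require a Borel basis. Let $\non(\J)$ be the least size of a
set outside $\J$. By reals we mean elements of $2^\omega$, and $\N$ is the null
ideal. Following \cite{BS}, put
\begin{align*}
\NON(\J)&=\{X\subseteq 2^\omega: F[X]\in\J\text{ for all continuous }F:X\to W\},\\
\NON^\star(\J)&=\{X\subseteq 2^\omega: F[X]\in\J\text{ for all continuous }F:2^\omega\to W\}.
\end{align*}
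Then $\NON(\J)\subseteq\NON^\star(\J)$, and both families contain all sets of size
less than $\non(\J)$. So they have uncountable members unless $\non(\J)=\aleph_1$.

Bartoszy\'nski and Shelah \cite{BS} built a model in which $\non(\N)=\aleph_1$ and
this is the only obstacle, for all $\J$ at once. They use a countable support
iteration, so $2^{\aleph_0}=\aleph_2$ in their model, and they state the condition
as $\non(\J)<2^{\aleph_0}$. Finite supports cannot be used to enlarge the
continuum here, since $\NON^\star(\N)=\ctbl$ implies the Borel Conjecture. For the
Borel Conjecture itself, Judah, Shelah and Woodin \cite{JSW} obtained a large
continuum by adding random reals to Laver's model. The conclusion of \cite{BS}
fails in their model (see Section \ref{more}).

We prove the following, starting from $\GCH$.
\begin{itemize}
\item If $\cf(\kappa)\geq\omega_2$, then it is consistent that
$2^{\aleph_0}=\kappa$, $\non(\N)=\aleph_1$, and for every $\J$,
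$$\NON(\J)=\ctbl\iff\NON^\star(\J)=\ctbl\iff\non(\J)=\aleph_1 .$$
\item This equivalence is false whenever $\cf(2^{\aleph_0})=\omega_1$.
\item The single statement $\NON^\star(\N)=\ctbl$ is consistent with
$2^{\aleph_0}=\kappa$ for every $\kappa\geq\aleph_2$ of uncountable cofinality.
\end{itemize}

The main model is a $\sigma$-closed extension followed by a ccc one. The limit
stages of the ccc forcing are built from finitely additive conditional
expectations. Several ingredients are borrowed. From \cite{BS} we take the idea of
reading a continuous function off a sequence of finite tables, where a name can
be sensitive to only a few entries of each table. Lemma \ref{limit} is a version,
modulo null sets, of the theory of finitely additive strategic measures of Dubins
and Savage \cite{DS} and Purves and Sudderth \cite{PS}. Its proof uses the
supermartingale argument for L\'evy's zero-one law from \cite{SVT}. Lemma
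\ref{tower} is Mokobodzki's construction of medial limits \cite{Me}. A
$\sigma$-closed forcing that prepares a ccc iteration for the Borel Conjecture
appears in \cite{GKSW}, with continuum $\aleph_2$. Our thresholds form a coherent
family of finite-to-one functions in the sense of \cite{Ko}.

Stronger conditions are smaller, and $=^\star$ means equality at all but finitely
many places.

\section{Making $\NON(\J)$ small}

\begin{theorem}\label{main}
Assume $\CH$ and $\kappa^{\aleph_1}=\kappa\geq\aleph_2$. There is a cardinal
preserving extension in which $2^{\aleph_0}=\kappa$, $\non(\N)=\aleph_1$, and:
\begin{enumerate}
\item for every uncountable $X\subseteq2^\omega$ and every $Y\subseteq 2^\omega$ of
size $\aleph_1$ there is a continuous $F:2^\omega\to2^\omega$ with $Y\subseteq F[X]$;
\item for every $\J$, each of the families $\NON(\J)$, $\NON^\star(\J)$ equals
$\ctbl$ if and only if $\non(\J)=\aleph_1$.
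\end{enumerate}
\end{theorem}

Under $\GCH$ the hypothesis holds whenever $\cf(\kappa)\geq\omega_2$. The case
$\kappa=\aleph_2$ includes the theorem of \cite{BS}.

In Sections \ref{means}--\ref{forcing} we construct a $\sigma$-closed
$\aleph_2$-cc forcing $\Rr$ and an $\Rr$-name for a ccc forcing $\Pp$ such that
the following hold in $\V^{\Rr\star\Pp}$:
\begin{enumerate}
\item[(A)] $2^{\aleph_0}=\kappa$ and $\non(\N)=\aleph_1$,
\item[(B)] ${\mathfrak b}=\aleph_2$,
\item[(C)] for $X$ and $Y$ as in (1) there is a continuous $G:2^\omega\to2^\omega$
such that $\forall y\in Y\ \exists x\in X\ G(x)=^\star y$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The set of condensation points of $X$ is homeomorphic to $3^\omega$ and is a
retract of $2^\omega$. So we may replace the domain of $F$ by $3^\omega$, and
assume that $X$ is uncountable in every nonempty open subset of $3^\omega$.

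Code $y\in2^\omega$ by the sequence $\langle y\rest l:l\in\omega\rangle$. By (C),
for each $s\in2^{<\omega}$ there is a continuous
$G_s:[s^\frown2]\to\prod_l2^l$ with the following property. For each $y\in Y$ there
are $x_{s,y}\in X\cap[s^\frown2]$ and $e_y(s)\in\omega$ such that
$$G_s(x_{s,y})(l)=y\rest l\quad\text{for all }l\geq e_y(s).$$
By (B) there is $h:2^{<\omega}\to\omega$ such that for each $y\in Y$ we have
$e_y(s)\leq h(s)$ for all but finitely many $s$.

Let $F(x)=x$ for $x\in2^\omega$. For $x\in[s^\frown2]$ let $F(x)$ extend $s$, and
for $j\geq|s|$ let $F(x)(j)$ be the $j$-th digit of $G_s(x)(\max\{j+1,h(s)\})$.
Then $F$ is continuous on $3^\omega$. If $y\in Y$ and $s$ is a long enough initial
segment of $y$, then $F(x_{s,y})=y$.

(2) Suppose that $Y\subseteq W$ has size $\aleph_1$ and $Y\notin\J$. Since $W$ is a
continuous image of $\omega^\omega$, (B) shows that $Y$ is covered by countably
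many compact sets. So we may assume that $Y$ lies in the range of a continuous map
$2^\omega\to W$. Apply (1) to a set of $\aleph_1$ preimages and compose. This shows
that no uncountable set is in $\NON^\star(\J)$. The other direction was noted in
the introduction.
\end{proof}

\section{Means}\label{means}

Let each $Z_\beta$ be a product of countable discrete spaces, and let
$X_\gamma=\prod_{\beta<\gamma}Z_\beta$. The \emph{Baire sets} of $X_\gamma$ form the
$\sigma$-algebra generated by the projections to the discrete factors. A
\emph{Baire map} is a measurable map into a standard Borel space. It depends on
countably many coordinates. Let $\F_\gamma$ be the space of bounded real Baire
functions on $X_\gamma$. For $\beta<\gamma$ we regard $\F_\beta$ as a subspace of
$\F_\gamma$.

\begin{definition}\label{mean}
A mean on $X_\gamma$ is a positive linear functional $\nu$ on $\F_\gamma$, with
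$\nu(1)=1$, such that
\begin{enumerate}
\item the null sets, i.e.\ the Baire sets $B$ with $\nu(1_B)=0$, are closed under
countable unions;
\item for $\beta\leq\gamma$ and $\Phi\in\F_\gamma$ there is $E_\beta\Phi\in\F_\beta$
such that $\nu(g\Phi)=\nu(gE_\beta\Phi)$ for all $g\in\F_\beta$.
\end{enumerate}
\end{definition}

A mean need not be countably additive. By (1), if $\Phi\geq0$ and $\nu(\Phi)=0$,
then $\Phi=0$ almost everywhere (a.e.). It follows that, up to null sets,
$E_\beta\Phi$ is unique, $E_\beta$ is linear and positive,
$E_\beta(g\Phi)=gE_\beta\Phi$ for $g\in\F_\beta$, and
$E_{\beta'}E_\beta=E_{\beta'}$ for $\beta'\leq\beta$.

The non-null Baire sets, ordered by inclusion, form a forcing notion. It is ccc
because $\nu$ is strictly positive on it. As usual, it adds a generic point
$p^\star$, which lies in a ground model Baire set exactly when that set is in the
generic filter. Every real of the extension is $g(p^\star)$ for a ground model
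Baire map $g$. These facts use only clause (1).

Suppose that $\delta$ is a limit ordinal and that we have means on $X_\gamma$,
$\gamma<\delta$, which extend one another. If $\cf(\delta)>\omega$, their union is a
mean on $X_\delta$. Otherwise fix an increasing sequence
$\langle\delta_k:k\in\omega\rangle$ cofinal in $\delta$. An \emph{$n$-majorant} of
$\Phi\in\F_\delta$ is a uniformly bounded sequence $\langle M_k:k\geq n\rangle$,
with $M_k\in\F_{\delta_k}$, such that
$$E_{\delta_k}M_{k+1}\leq M_k\ \text{ a.e.},\qquad
\Phi\leq\liminf_kM_k\ \text{ at every point}.$$

\begin{lemma}\label{limit}
The given means extend to a mean on $X_\delta$ such that, for all
$\Phi\in\F_\delta$ and $n\in\omega$:
\begin{enumerate}
\item $E_{\delta_n}\Phi\leq M_n$ a.e.\ for every $n$-majorant of $\Phi$;
\item if $a\leq\Phi\leq b$ and $\eps>0$, then some $n$-majorant of $\Phi$ with values
in $[a,b]$ satisfies $M_n\leq E_{\delta_n}\Phi+\eps$ a.e.;
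\item if $B_k\subseteq X_{\delta_{k+1}}$ and $E_{\delta_k}1_{B_k}\leq2^{-k}$ a.e.\ for
all $k$, then $\limsup_kB_k$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof we write $E_k$ for $E_{\delta_k}$.

\smallskip
{\sc Step 1.} \emph{If $\langle M_k\rangle$ is an $n$-majorant of $0$, then
$M_n\geq0$ a.e.}

Suppose that $B_n=\{M_n<-\eps\}$ is not null, and put
$B_{k+1}=B_k\cap\{M_{k+1}<-\eps\}$. Since $E_kM_{k+1}<-\eps$ a.e.\ on $B_k$, we have
$E_k1_{B_{k+1}}>0$ a.e.\ on $B_k$. The forcing on $X_{\delta_k}$ embeds completely
in the forcing on $X_{\delta_{k+1}}$, and the projection of a set $B$ is
$\{E_k1_B>0\}$. So over a countable elementary submodel containing these objects
there is an increasing sequence of generic filters for these forcings, the $k$-th
of which contains $B_k$. Their generic points cohere. Filling in the coordinates
outside the model arbitrarily, we get a point of $\bigcap_kB_k$. There
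$\liminf M_k\leq-\eps$, a contradiction.

\smallskip
{\sc Step 2.} By Step 1, if $a\leq\Phi\leq b$, then each term of a majorant is at
least $a$ a.e. So truncating a majorant to $[a,b]$ gives a majorant. By ccc, there
are countably many such $n$-majorants whose first terms have an infimum
$U_n\Phi\in\F_{\delta_n}$ that lies a.e.\ below the first term of every
$n$-majorant. Gluing them along a countable Baire partition of $X_{\delta_n}$, we
get (2) with $U_n\Phi$ in place of $E_{\delta_n}\Phi$.

Up to null sets, $U_n$ is monotone and sublinear, $U_n0=0$, and
$U_n(1_A\Phi)\leq1_AU_n\Phi$ for Baire $A\subseteq X_{\delta_n}$. In particular
$U_n\Phi+U_n(-\Phi)\geq0$. If $\Phi\in\bigcup_k\F_{\delta_k}$, then
$\langle\pm E_k\Phi\rangle$ is a majorant of $\pm\Phi$, so $U_n\Phi=E_n\Phi$. For
every $\Phi$,
\begin{equation}\label{mart}
U_n\Phi=E_nU_{n+1}\Phi .
\end{equation}
For $\geq$, delete the first term of an $n$-majorant. For $\leq$, put $E_nM_{n+1}$
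in front of a nearly optimal $(n+1)$-majorant.

\smallskip
{\sc Step 3.} Call a Baire set $B$ \emph{negligible} if $U_01_B=0$ a.e. By
\eqref{mart}, $U_n1_B=0$ a.e.\ for all $n$ in that case. The null sets of each
$X_{\delta_k}$ are negligible. We claim that a union of negligible sets $B_j$,
$j\in\omega$, is negligible.

Take a $j$-majorant $\langle M^j_k\rangle$ of $1_{B_j}$ with values in $[0,1]$ and
$M^j_j\leq\eps2^{-j}$ a.e. Put $M^j_k=\eps2^{-j}$ for $k<j$. For each $k$ only
finitely many $M^j_k$ are nonconstant. Hence $M_k=\min\{1,\sum_jM^j_k\}$ is a
$0$-majorant of the indicator of $\bigcup_jB_j$, and $M_0\leq2\eps$ a.e. This
proves the claim.

By sublinearity, $U_n\Phi\leq M_n$ a.e.\ still holds if the requirement
$\Phi\leq\liminf M_k$ fails on a negligible set.

\smallskip
{\sc Step 4.} \emph{$\Phi\leq\liminf_nU_n\Phi$ outside a negligible set.}

We may assume that $1\leq\Phi\leq2$. Choose $n$-majorants $\langle M^n_k\rangle$
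with values in $[1,2]$ and $M^n_n\leq U_n\Phi+2^{-n}$ a.e. It is enough to show that
$B=\{\liminf_nM^n_n<a<b<\Phi\}$ is negligible for all rationals $a<b$ in $(1,2)$.

Define $T_k\in\F_{\delta_k}$ in rounds, starting with $T_0=1$. Keep $T_k$ constant
until a time $n$ with $M^n_n<a$. From then on put
$T_{k+1}=T_kM^n_{k+1}/M^n_k$, until the first time $k$ with $M^n_k>b$, when the
round ends. Then $E_kT_{k+1}\leq T_k$ a.e. At a point of $B$ there are infinitely
many completed rounds. Each multiplies $T$ by at least $b/a$, and within a round
$T$ stays at least half of its initial value. So $T_k\to\infty$ on $B$, and
$\min\{1,\eps T_k\}$ is a $0$-majorant of $1_B$ for every $\eps>0$.

\smallskip
{\sc Step 5.} Call $\Phi$ \emph{good} if $U_n\Phi=-U_n(-\Phi)$ a.e.\ for all $n$. The
good functions form a vector space containing $\bigcup_k\F_{\delta_k}$, and $U_n$
is linear on it. Suppose that good functions $\Phi_j$ increase to a bounded $\Phi$.
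Put $M_n=-U_n(-\Phi)$. Then $E_nM_{n+1}=M_n$ by \eqref{mart}, and
$M_n\geq U_n\Phi_j$ a.e.\ for all $j$. By Steps 3 and 4, $\liminf M_n\geq\Phi$
outside a negligible set. Thus $U_n\Phi\leq M_n$ a.e., and $\Phi$ is good. By the
monotone class theorem all members of $\F_\delta$ are good.

Put $\nu(\Phi)=\nu(U_0\Phi)$. The null sets are then the negligible sets. By
linearity $U_n(1_A\Phi)=1_AU_n\Phi$, and so $U_n(g\Phi)=gU_n\Phi$ for
$g\in\F_{\delta_n}$ by uniform approximation. With \eqref{mart} this shows that
$U_n$ serves as $E_{\delta_n}$. The other $E_\beta$ are obtained by composition.
This proves (1) and (2). For (3), use the $n$-majorants
$\min\{1,2^{1-k}+\sum_{n\leq j<k}1_{B_j}\}$.
\end{proof}

\section{Definition of $\nu^t$}\label{systems}

From now on we assume the hypotheses of Theorem \ref{main}. The letter $\alpha$
denotes an ordinal below $\omega_2$ that is zero or a limit. Fix a cofinal sequence
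$\langle\delta_k\rangle$ in every $\delta<\omega_2$ of cofinality $\omega$, with
$\delta_k=\alpha+k$ when $\delta=\alpha+\omega$. All our means are defined by
recursion on $\gamma\leq\omega_2$. At limit stages we take unions, or apply Lemma
\ref{limit} to these sequences.

At a successor stage a pair $(m,n)$ of integers is chosen. With probability $1/2$
it is drawn from the distribution $w_{m,n}=2^{-m-n-2}$, and with probability $1/2$
it is chosen ``at infinity''. We first make the second option precise.

A \emph{method} is a sequence $c=\langle c_j:j\in\omega\rangle$ of finitely
supported probability vectors on $\omega$, with rational entries, such that the
least point of the support of $c_j$ tends to infinity. It \emph{sums} a bounded
sequence $\langle a_n\rangle$ if $\lim_j\sum_nc_j(n)a_n$ exists. A method $c'$
\emph{refines} $c$ if, for every $l$, all but finitely many $c'_j$ are convex
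combinations of $\{c_i:i\geq l\}$. In that case $c'$ sums every sequence that $c$
sums, and to the same value. By diagonalization, a countable chain of methods has
a common refinement.

\begin{lemma}\label{tower}
Under $\CH$ there are methods $c^\xi$, $\xi<\omega_1$, each refining the earlier
ones, such that for every Borel probability measure $\Pi$ on $[-1,1]^\omega$ some
$c^\xi$ sums $\Pi$-almost every sequence.
\end{lemma}

\begin{proof}
List the measures as $\Pi_\xi$, $\xi<\omega_1$. At stage $\xi$ let $c$ refine the
earlier methods. The functions $a\mapsto\sum_nc_j(n)a_n$ have a weakly convergent
subsequence in $L^2(\Pi_\xi)$. By Mazur's theorem, suitable rational convex
combinations of its tails converge in norm. A subsequence of these converges
$\Pi_\xi$-almost everywhere, and it gives $c^\xi$.
\end{proof}

We define means $\sigma$ on the spaces $S_\gamma=(\omega\times\omega)^\gamma$, whose
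points are written $u=\langle(m_\beta,n_\beta):\beta<\gamma\rangle$. Suppose that
$\sigma$ is defined on $S_\gamma$, where $\gamma<\omega_2$. The associated forcing
is ccc and has size at most $\aleph_1$, so it preserves $\CH$. Apply Lemma
\ref{tower} in the extension and represent the methods by Baire maps
$c^{\gamma,\xi}$ on $S_\gamma$. Since a name for a countable ordinal is bounded, we
obtain:
\begin{enumerate}
\item[(T1)] if $\xi<\eta$, then $c^{\gamma,\eta}(u)$ refines $c^{\gamma,\xi}(u)$ for
$\sigma$-a.e.\ $u$;
\item[(T2)] for every Baire map $u\mapsto\Pi_u$ there is $\xi$ such that, for
$\sigma$-a.e.\ $u$, the method $c^{\gamma,\xi}(u)$ sums $\Pi_u$-almost every sequence.
\end{enumerate}
Taking point masses in (T2), we see that every uniformly bounded sequence of Baire
functions $a_n$ on $S_\gamma$ is summed a.e.\ by some $c^{\gamma,\xi}$. Denote the
sum by $\Lim_na_n$. Up to null sets it does not depend on $\xi$, it is linear, it
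commutes with multiplication by a bounded Baire function, and it lies between
$\liminf a_n$ and $\limsup a_n$. For $\Phi$ on $S_{\gamma+1}$ put
$$E^\sigma_\gamma\Phi=\frac12\sum_{m,n}w_{m,n}\Phi(\cdot,m,n)
+\frac12\Lim_m\Lim_n\Phi(\cdot,m,n),$$
and let $\sigma(\Phi)=\sigma(E^\sigma_\gamma\Phi)$. A set is null exactly when each
of its sections at $(m,n)$ is null. So this is a mean.

\bigskip

Next we add tables of bits. Let $\Gamma=\kappa\times2^{<\omega}\times\omega$, and let
$\lambda$ be the fair coin measure on $2^\Gamma$. For the rest of the construction,
$$X_\gamma=S_\gamma\times(2^\Gamma)^\gamma ,$$
and its points are written $p=(u,\langle f_\beta:\beta<\gamma\rangle)$. We say that
the bit $f_\beta(i,s,j)$ has \emph{index} $i$ and \emph{address} $(i,s)$. Enumerate
$[\kappa]^{\leq\aleph_1}$ as $\langle J_i:i<\kappa\rangle$.

\begin{definition}
A task is a pair $(\alpha,i)$ with $i<\kappa$. A constraint for this task is a tuple
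$e=(\alpha,i,x,y)$, where $x,y:X_\alpha\to2^\omega$ are Baire maps that depend only
on $u$ and on the bits with index in $J_i$. A system is a function $t$ from a
countable set of constraints to $\omega$ such that $\sum_e2^{-t(e)}<\infty$.
\end{definition}

By $\CH$, each task has only $\aleph_1$ constraints. Fix a well-ordering of all
constraints.

Fix a system $t$, and let $\gamma=\alpha+k$. A constraint
$e=(\alpha,i,x,y)\in\dom(t)$ is \emph{active} at $(\gamma,m)$ if $t(e)+k\leq m$.
Only finitely many constraints are active at $(\gamma,m)$. Given $p\in X_\gamma$ and
$n\in\omega$, an active constraint \emph{demands} that
$$f(i,x(p)\rest n,j)=y(p)(j)\quad\text{for all }j<k .$$
If two constraints make demands about the same bit, the earlier one in the
well-ordering prevails. Let $K^t_{m,n}=K^t_{\gamma,m,n}(p)$ be $\lambda$ conditioned
on these finitely many demands. The mean $\nu^t$ will be given at successor stages
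by $\nu^t(\Phi)=\nu^t(E^t_\gamma\Phi)$, where
\begin{equation}\label{step}
E^t_\gamma\Phi=\frac12\sum_{m,n}w_{m,n}\int\Phi(\cdot,m,n,f)\,d\lambda
+\frac12\Lim_m\Lim_n\int\Phi(\cdot,m,n,f)\,dK^t_{m,n}.
\end{equation}
We have to show that $\Lim$ makes sense on $X_\gamma$, although the methods
$c^{\gamma,\xi}$ depend only on $u$. For this we compare $\nu^t$ with some countably
additive measures.

For $\gamma=\alpha+k$, let $\eps_\gamma$ be the sum of $2^{-t(e)-k}$ over the
constraints $e\in\dom(t)$ with first entry $\alpha$. Write
$\eps[\beta,\gamma)=\sum_{\beta\leq\zeta<\gamma}\eps_\zeta$. Then
$\eps[0,\omega_2)<\infty$. The set of pairs $(m,n)$ for which some constraint is
active at $(\gamma,m)$ has $w$-measure at most $\eps_\gamma$. Put
$$\eta_\gamma=\min\{1,\eps_\gamma\},\qquad
\widetilde K_{m,n}=(1-\eta_\gamma)K^t_{m,n}+\eta_\gamma\lambda .$$
This measure has the same null sets as $\lambda$.

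For $u\in S_\gamma$ we define a probability measure $\mu_u$ on $(2^\Gamma)^\gamma$.
For each $\beta<\gamma$ take, independently, a $\lambda$-random table and a coin that
shows heads with probability $\eta_\beta$. By recursion on $\beta$, obtain $f_\beta$
from the $\beta$-th table by overwriting it according to the demands for
$(m_\beta,n_\beta)$, unless the coin shows heads. Let $\mu_u$ be the distribution of
the result. Each resulting bit is a Baire function of $u$ and the random input. So
for $\Phi\in\F_\gamma$,
$$\overline\Phi(u)=\int\Phi(u,\cdot)\,d\mu_u$$
is a Baire function on $S_\gamma$. Given the past, $f_\beta$ has distribution
$\widetilde K_{m_\beta,n_\beta}$.

We write $t$-null and $t$-a.e.\ for the notions that belong to $\nu^t$.

\begin{lemma}\label{compare}
For every $\gamma\leq\omega_2$ the mean $\nu^t$ is defined on $X_\gamma$, and:
\begin{enumerate}
\item a Baire set $B\subseteq X_\gamma$ is $t$-null if and only if
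$\overline{1_B}=0$ $\sigma$-a.e.;
\item if $\beta\leq\gamma$, $0\leq g\in\F_\beta$, $\Phi\in\F_\gamma$ and
$0\leq\Phi\leq1$, then
$$\bigl|E^\sigma_\beta\,\overline{g\Phi}-\overline{gE^t_\beta\Phi}\bigr|
\leq\eps[\beta,\gamma)\,\overline g\quad\sigma\text{-a.e.}$$
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\gamma$. Note that (2) for the pairs $(\beta,\gamma')$ and
$(\gamma',\gamma)$ implies (2) for $(\beta,\gamma)$. The cases $\gamma=0$ and
$\cf(\gamma)>\omega$ are immediate.

\smallskip
{\sc Case 1.} The step from $\gamma$ to $\gamma+1$.

Let $a_n\in\F_\gamma$ with $|a_n|\leq1$. Apply (T2) to the distribution $\Pi_u$ of
$\langle a_n(u,\cdot)\rangle_n$ under $\mu_u$. By (1), some $c^{\gamma,\xi}$ sums
$\langle a_n\rangle$ $t$-a.e. By (T1) and (1), the sum does not depend on $\xi$. So
$\Lim$ is defined on $X_\gamma$, with the same properties as before. By bounded
convergence,
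\begin{equation}\label{commute}
\overline{\Lim_na_n}=\Lim_n\overline{a_n}\quad\sigma\text{-a.e.}
\end{equation}

Thus \eqref{step} makes sense. Since $K^t_{m,n}\ll\lambda$, we have:
\begin{equation}\label{null}
B\subseteq X_{\gamma+1}\text{ is $t$-null}\iff
(w\otimes\lambda)(B_p)=0\text{ for $t$-a.e.\ }p\in X_\gamma .
\end{equation}
Hence $\nu^t$ is a mean on $X_{\gamma+1}$. Clause (1) follows from \eqref{null},
because $\widetilde K_{m,n}$ is equivalent to $\lambda$.

For (2) it is enough to take $\beta=\gamma$. Put
$b_{m,n}=\int\Phi(\cdot,m,n,f)\,d\widetilde K_{m,n}$. By \eqref{commute},
$E^\sigma_\gamma\overline{g\Phi}=\overline{g\Psi}$, where
$$\Psi=\frac12\sum_{m,n}w_{m,n}b_{m,n}+\frac12\Lim_m\Lim_nb_{m,n}.$$
The first term differs from the first term of \eqref{step} by at most
$\eps_\gamma/2$, since $\widetilde K_{m,n}=\lambda$ when no constraint is active.
The second terms differ by at most $\eta_\gamma/2$. This gives (2).

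\smallskip
{\sc Case 2.} $\gamma=\sup_k\delta_k$.

For (2) it is enough to take $\beta=\delta_n$. Let $\langle M_k\rangle$ be an
$n$-majorant of $\Phi$ for $\nu^t$, with values in $[0,1]$ and with
$M_n\leq E^t_\beta\Phi+\eps$ a.e. By the induction hypothesis and Fatou's lemma, the
functions
$$\overline{gM_k}+\eps[\delta_k,\gamma)\,\overline g,\qquad k\geq n,$$
form an $n$-majorant of $\overline{g\Phi}$ for $\sigma$. As $\eps$ is arbitrary,
$E^\sigma_\beta\overline{g\Phi}\leq\overline{gE^t_\beta\Phi}+\eps[\beta,\gamma)\overline g$.
Applying this to $1-\Phi$ gives the other half of (2).

For (1), note that $\eps[\delta_n,\gamma)\to0$. If $B$ is $t$-null, then (2) with
$g=1$ gives $\sigma(\overline{1_B})\leq\eps[\delta_n,\gamma)$ for all $n$. Conversely,
suppose that $\overline{1_B}=0$ $\sigma$-a.e. Let $g$ be the indicator of
$\{E^t_{\delta_n}1_B>\eps[\delta_n,\gamma)\}$. By (2),
$$\overline{g\cdot(E^t_{\delta_n}1_B-\eps[\delta_n,\gamma))}\leq0\quad\sigma\text{-a.e.}$$
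Hence $\overline g=0$ $\sigma$-a.e., and $g=0$ $t$-a.e.\ by (1) for $\delta_n$. So
$\nu^t(1_B)\leq\eps[\delta_n,\gamma)$ for all $n$.
\end{proof}

The restriction of $\nu^t$ to $X_\alpha$ depends only on the part of $t$ whose
constraints have first entry below $\alpha$.

Suppose that a point $p$ satisfies $m_{\alpha+k}\geq k$ for infinitely many $k$. Let
$k(j)$ be the least such $k$ above $j$, and define a continuous function
$G^p_{\alpha,i}:2^\omega\to2^\omega$ by
$$G^p_{\alpha,i}(z)(j)=f_{\alpha+k(j)}\bigl(i,\ z\rest n_{\alpha+k(j)},\ j\bigr).$$

\begin{lemma}\label{decode}
Let $t$ be a system.
\begin{enumerate}
\item For $t$-a.e.\ $p$ there are infinitely many $k$ with $m_{\alpha+k}\geq k$.
\item If $g:X_\alpha\to\omega^\omega$ is Baire, then for $t$-a.e.\ $p$ we have
$n_{\alpha+k}>g(p)(k)$ for all but finitely many of these $k$.
\item Suppose that $e=(\alpha,i,x,y)\in\dom(t)$, and that $x\neq x'$ $t$-a.e.\ for
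every other $(\alpha,i,x',y')\in\dom(t)$. Then $G^p_{\alpha,i}(x(p))=^\star y(p)$ for
$t$-a.e.\ $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{step}, the event $m_{\alpha+k}\geq k$ has conditional expectation at least
$1/2$ over $X_{\alpha+k}$. So the set where it fails for $l$ given values of $k$ has
mean at most $2^{-l}$. This gives (1).

For (2), let $B_k$ be the set where $m_{\alpha+k}\geq k$ and
$n_{\alpha+k}\leq g(p)(k)$. For (3), let $B_k$ be the set where $m_{\alpha+k}\geq k$
and $f_{\alpha+k}$ violates the demand of $e$ for $n=n_{\alpha+k}$. In both cases, for
each $m\geq t(e)+k$ (each $m$, in (2)) and a.e.\ $p$, the integral in the second term
of \eqref{step} vanishes for all large $n$. In (3) this is because $e$ is active, and
for large $n$ no other active constraint has the same address. The first term is
at most $2^{-k}$. Now apply Lemma \ref{limit}(3).
\end{proof}

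\section{Adding constraints}

Write $t\subseteq^\star t'$ if $\dom(t)\subseteq\dom(t')$ and $t(e)=t'(e)$ for all
but finitely many $e\in\dom(t)$. By a \emph{model} we mean a countable elementary
submodel of a large $H(\theta)$ that contains all the objects fixed above, apart
from $t$. The next lemma says that a model cannot detect constraints placed at
points that are new to it.

\begin{lemma}\label{transfer}
Let $t\subseteq^\star t'$ be systems and let $N$ be a model with $t\in N$. Suppose
that $\{x=g\}$ is $t'$-null whenever
$$(\alpha,i,x,y)\in\dom(t')\setminus\dom(t),\qquad\alpha,i\in N,$$
and $g\in N$ is a Baire map from $X_\alpha$ to $2^\omega$. Then
$\nu^{t'}(\Phi)=\nu^t(\Phi)$ for all $\Phi\in N\cap\F_{\omega_2}$.
\end{lemma}

\begin{proof}
We prove the following by induction on $\gamma\in N\cap(\omega_2+1)$. If
$\beta\in N\cap\gamma$ and $\Phi\in N\cap\F_\gamma$, then some function in $N$ is a
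version of both $E^t_\beta\Phi$ and $E^{t'}_\beta\Phi$. For $\beta=0$ this says that
the two means agree on $N\cap\F_\gamma$. In particular the $t$-null subsets of
$X_\gamma$ that lie in $N$ are $t'$-null. Hence any version of $E^t_\beta\Phi$ in $N$
will do.

If $\cf(\gamma)>\omega$, then $\Phi\in\F_{\gamma'}$ for some $\gamma'\in N\cap\gamma$,
and there is nothing to prove. If $\gamma=\sup_k\delta_k$, it is enough to take
$\beta=\delta_n$. By the induction hypothesis, every majorant for $\nu^t$ that lies
in $N$ is a majorant for $\nu^{t'}$. Apply Lemma \ref{limit}(2) in $N$ to $\pm\Phi$,
and then Lemma \ref{limit}(1) for $\nu^{t'}$.

It remains to pass from $\gamma=\alpha+k\in N$ to $\gamma+1$. We may take
$\beta=\gamma$ and $|\Phi|\leq1$. Every uniformly bounded sequence in $\F_\gamma$ that
belongs to $N$ is summed by some $c^{\gamma,\xi}\in N$ outside a $t$-null set in $N$.
That set is also $t'$-null. So $\Lim$ of such a sequence has a version in $N$ that
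is valid for both means. Put
$$a_{m,n}=\int\Phi(\cdot,m,n,f)\,dK^t_{m,n},\qquad
a'_{m,n}=\int\Phi(\cdot,m,n,f)\,dK^{t'}_{m,n}.$$
The first term of \eqref{step} does not involve the system. So it suffices to show
that for all large $m$,
\begin{equation}\label{goal}
\Lim_n|a'_{m,n}-a_{m,n}|=0\quad t'\text{-a.e.}
\end{equation}

Let $A$ and $A'$ be the sets of constraints active at $(\gamma,m)$ for $t$ and for
$t'$. Fix $m$ so large that $A'\cap\dom(t)=A$. Let $d=|A'|$, and fix a rational
$\eps>0$. For a finite set $S\subseteq\Gamma$ put
$\chi_S(f)=(-1)^{\sum_{b\in S}f(b)}$ and
$$\widehat\Phi_{p,n}(S)=\int\Phi(p,m,n,f)\chi_S(f)\,d\lambda .$$
If $K$ is $\lambda$ conditioned on $f\rest Q=v$, where $Q$ is finite, then
\begin{equation}\label{walsh}
\int\Phi(p,m,n,f)\,dK=\sum_{S\subseteq Q}\widehat\Phi_{p,n}(S)\chi_S(v).
\end{equation}
Let $H_n(p)$ consist of
\begin{itemize}
\item the addresses $(i,x(p)\rest n)$ of the constraints $(\alpha,i,x,y)\in A$, and
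\item the addresses of the bits in those sets $S$ for which $|S|\leq dk$ and
$|\widehat\Phi_{p,n}(S)|\geq\eps$.
\end{itemize}
By Bessel's inequality, $|H_n(p)|\leq d+dk/\eps^2$. The sequence
$\langle H_n\rangle$ is in $N$, and every index occurring in it is in $N$.

Suppose that no constraint in $A'\setminus A$ has its address in $H_n(p)$. Then the
sum \eqref{walsh} for $K^{t'}_{m,n}$ consists of the sum for $K^t_{m,n}$ and at most
$2^{dk}$ further terms, each smaller than $\eps$ in absolute value. Since $\eps$ is
arbitrary, \eqref{goal} will follow once we show that for each
$(\alpha,i,x,y)\in A'\setminus A$,
\begin{equation}\label{miss}
\Lim_n1_{\{(i,x\rest n)\in H_n\}}=0\quad t'\text{-a.e.}
\end{equation}

This is clear if $i\notin N$, so let $i\in N$. For $s\in2^{<\omega}$ put
$$\rho_p(s)=\Lim_n\bigl|\{s'\in2^n:s\subseteq s',\ (i,s')\in H_n(p)\}\bigr|,$$
choosing in $N$ versions that are valid for both means. After a change on a null
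set in $N$, we have $\rho_p(s)=\rho_p(s^\frown0)+\rho_p(s^\frown1)$ everywhere. So
$\rho_p$ defines a Borel measure on $2^\omega$, with mass bounded independently of
$p$. For each $l$, the left side of \eqref{miss} is a.e.\ at most
$\rho_p(x(p)\rest l)$. Hence it is a.e.\ at most $\rho_p(\{x(p)\})$.

For $q\in X_\alpha$ let $\rho^\star_q$ be the average of $\rho_p$ over the extensions
$p\in X_\gamma$ of $q$, with respect to $(w\otimes\lambda)^k$. The map
$q\mapsto\rho^\star_q$ is Baire and lies in $N$. By the Luzin--Novikov theorem there
are Baire maps $g_l\in N$, $l\in\omega$, such that every atom of $\rho^\star_q$ is one
of the points $g_l(q)$. By hypothesis, $\rho^\star_q(\{x(q)\})=0$ for $t'$-a.e.\ $q$.
For such $q$ we have $\rho_p(\{x(q)\})=0$ for $(w\otimes\lambda)^k$-almost every
extension $p$. Applying \eqref{null} $k$ times, we get $\rho_p(\{x(p)\})=0$ for
$t'$-a.e.\ $p$. This proves \eqref{miss}.
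\end{proof}

\section{Definition of $\Rr\star\Pp$}\label{forcing}

A \emph{prohibition} for the task $(\alpha,i)$ is a triple $(\alpha,i,g)$, where
$g:X_\alpha\to2^\omega$ is any Baire map. A condition in $\Rr$ is a pair $r=(t,D)$,
where $t$ is a system and $D$ is a countable set of prohibitions. Let $r\rest\alpha$
be the part of $r$ that concerns tasks with first entry below $\alpha$. Let
$\Rr_\alpha$ be the set of these restrictions.

\begin{definition}
We put $r'=(t',D')\leq(t,D)$ if $t\subseteq^\star t'$, $D\subseteq D'$, and the
following holds. If $(\alpha,i,x,y)\in\dom(t')\setminus\dom(t)$ and
$(\alpha,i,g)\in D$, then $\{x=g\}$ is $t''$-null for every $(t'',D'')\in\Rr_\alpha$
with $(t'',D'')\leq r'\rest\alpha$.
\end{definition}

This is a recursion: the order on $\Rr_\beta$ refers only to the orders on
$\Rr_\alpha$ for $\alpha<\beta$. Restriction preserves the order, and transitivity
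follows by induction. Also $r\leq r\rest\alpha$. If $r'\in\Rr_\alpha$ and
$r'\leq r\rest\alpha$, then replacing $r\rest\alpha$ by $r'$ in $r$ gives a common
extension of $r$ and $r'$.

\begin{lemma}
$\Rr$ is $\sigma$-closed and $\aleph_2$-cc.
\end{lemma}

\begin{proof}
Let $r_n=(t_n,D_n)$ be decreasing. Put $D=\bigcup_nD_n$. On
$\dom(t_n)\setminus\bigcup_{l<n}\dom(t_l)$ let $t$ agree with $t_n$, except that
finitely many values are raised so that $\sum2^{-t(e)}\leq2^{-n}$ on this set. Then
$t$ is a system and $t_n\subseteq^\star t$ for all $n$. We check by induction that
the restrictions of $r=(t,D)$ extend those of each $r_n$. A constraint
$(\alpha,i,x,y)\in\dom(t)\setminus\dom(t_n)$ belongs to some later $t_l$. The clause
required for it holds for $r_l\rest\alpha$, and $r\rest\alpha\leq r_l\rest\alpha$ by
the induction hypothesis.

Now take $\aleph_2$ conditions. By $\CH$ we may assume that the sets of tasks they
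mention form a $\Delta$-system. The tasks in the root have only $\aleph_1$
constraints, so two of the conditions have the same system on the root. Their
union extends both, because neither condition has a prohibition for the task of a
constraint that is new to it.
\end{proof}

Say that $(t,D)$ \emph{fixes} $\Phi\in\F_{\omega_2}$ if $\nu^{t'}(\Phi)=\nu^t(\Phi)$
for all $(t',D')\leq(t,D)$. To fix a set means to fix its indicator. If $r$ fixes
$\Phi\in\F_\alpha$, then so does $r\rest\alpha$, by the remarks before the lemma.

\begin{lemma}\label{fix}
Given $(t,D)\in\Rr$ and countably many functions in $\F_{\omega_2}$, there is
$D'\supseteq D$ such that $(t,D')$ fixes all of them.
\end{lemma}

\begin{proof}
Take a model $N$ containing these objects. Let $D'$ be the set of all prohibitions
in $N$, and apply Lemma \ref{transfer}.
\end{proof}

Let $H\subseteq\Rr$ be generic. No countable sequences are added, so $\V[H]$ has the
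same Baire maps as $\V$, if we identify them with their codes. Define
$$\nu(\Phi)=\nu^t(\Phi),\quad\text{where $(t,D)\in H$ fixes $\Phi$}.$$
By Lemma \ref{fix}, any countably many functions are fixed by one member of $H$.
Therefore $\nu$ is a positive linear functional on $\F_{\omega_2}$, and its null
sets are closed under countable unions. Let $\Pp$ be the forcing with the
$\nu$-positive Baire subsets of $X_{\omega_2}$. It is ccc, so $\Rr\star\Pp$ preserves
cardinals and cofinalities. Let $p^\star$ be the generic point. Lemma \ref{fix} also
gives the following principle:
\begin{equation}\label{promise}
\text{if $B$ is $t$-null, then some extension of $(t,D)$ forces that $B$ is $\nu$-null.}
\end{equation}

\begin{proof}[Proof of \textup{(A)}]
Put $z_i(p)=\langle f_0(i,\emptyset,j):j\in\omega\rangle$ for $i<\kappa$. No demands are
made at stage $0$. So for $i\neq i'$ the set $\{z_i=z_{i'}\}$ is $t$-null for every
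$t$, and the reals $z_i(p^\star)$ are distinct. There are only
$\kappa^{\aleph_0}=\kappa$ Baire maps into $2^\omega$. Hence $2^{\aleph_0}=\kappa$.

We claim that $\{z_i(p^\star):i<\omega_1\}\notin\N$. Every null set of the final model
is contained in a section $C_{p^\star}$, where
$C\subseteq X_{\omega_2}\times2^\omega$ is a Baire set from $\V$ whose sections $C_p$
are all null. Given $C$ and $(t,D)$, choose $i<\omega_1$ such that neither $C$ nor any
map occurring in $t$ depends on the bits of $z_i$. Under each $\mu_u$ these bits are
fair and independent of all the other coordinates. By Fubini's theorem, the set
$B=\{p:z_i(p)\in C_p\}$ satisfies $\overline{1_B}=0$. So $B$ is $t$-null by Lemma
\ref{compare}. By \eqref{promise} and density, $z_i(p^\star)\notin C_{p^\star}$ for some
$i<\omega_1$.
\end{proof}

\begin{proof}[Proof of \textup{(B)}]
Parts (1) and (2) of Lemma \ref{decode} hold for every $t$, and so they hold for
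$\nu$. Thus the function $j\mapsto n_{\alpha+k(j)}$, computed from $p^\star$, eventually
dominates $g(p^\star)$ for every Baire $g:X_\alpha\to\omega^\omega$. Any $\aleph_1$
members of $\omega^\omega$ in the final model are given by Baire maps on a single
$X_\alpha$. So ${\mathfrak b}\geq\aleph_2$. The $\aleph_2$ functions just described form
a dominating family, so ${\mathfrak b}=\aleph_2$.
\end{proof}

\begin{proof}[Proof of \textup{(C)}]
Choose $\Pp$-names for $\aleph_1$ distinct members of $X$ and for the members of $Y$.
This gives Baire maps $x_\xi,y_\xi$ $(\xi<\omega_1)$, enumerated in $\V[H]$, such that
$x_\xi\neq x_{\xi'}$ $\nu$-a.e.\ for $\xi\neq\xi'$. Take $\Rr$-names for these sequences
which are forced by every condition to have this property. For each $\xi$ choose a
maximal antichain $A_\xi\subseteq\Rr$ deciding $x_\xi$ and $y_\xi$. By $\aleph_2$-cc
there is a task $(\alpha,i)$ such that
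\begin{itemize}
\item $A_\xi\subseteq\Rr_\alpha$ for all $\xi$, and
\item all the values decided by these antichains are maps on $X_\alpha$ that depend
only on $u$ and on bits with index in $J_i$.
\end{itemize}
We show that $G^{p^\star}_{\alpha,i}$ is as required.

Fix $\eta<\omega_1$ and $r=(t,D)$. Let ${\mathcal G}$ be the countable set of all $g$
such that $(\alpha,i,g)\in D$, or $(\alpha,i,g,y')\in\dom(t)$ for some $y'$. For each
$g$, the sets $\{x_\xi=g\}$ are forced to be pairwise disjoint modulo $\nu$-null sets.
So all but countably many of them are $\nu$-null. Hence there are $\xi$ and $r'\leq r$
such that
\begin{itemize}
\item $r'$ extends members of $A_\xi$ and $A_\eta$, which decide that $x_\xi=x$ and
$y_\eta=y$, and
\item $r'$ fixes $\{x=g\}$ with value $0$, for every $g\in{\mathcal G}$.
\end{itemize}
Both properties pass to $r'\rest\alpha$. Obtain $r^\star=(t^\star,D^\star)$ from $r$ by
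replacing $r\rest\alpha$ with $r'\rest\alpha$ and adding the constraint
$e=(\alpha,i,x,y)$, with $t^\star(e)=0$. By the choice of ${\mathcal G}$ we have
$r^\star\leq r$, and Lemma \ref{decode}(3) applies to $e$ and $t^\star$. By
\eqref{promise}, an extension of $r^\star$ forces that
$$G^p_{\alpha,i}(x_\xi(p))=^\star y_\eta(p)\quad\text{for $\nu$-a.e.\ }p .$$
By density, for every $\eta$ there is such a $\xi$ in $\V[H]$. This proves (C), and
completes the proof of Theorem \ref{main}.
\end{proof}

\section{Measure}

For the null ideal alone there is a shorter argument, which also allows
$\cf(2^{\aleph_0})=\omega_1$. We use the following theorem of \cite{JSW}. Add
$\omega_2$ Laver reals with countable support to a model of $\CH$, and then add any
number of random reals with a measure algebra. Then every strong measure zero set
in the resulting model is countable.

\begin{theorem}\label{measure}
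Assume $\GCH$. Let $\kappa\geq\aleph_2$ have uncountable cofinality. After adding
$\omega_2$ Laver reals and then $\kappa$ random reals, $2^{\aleph_0}=\kappa$ and
$\NON^\star(\N)=\ctbl$.
\end{theorem}

\begin{proof}
The value of the continuum is computed as usual. A set $X$ of size $\aleph_1$ lies in
an intermediate model obtained by adding $\aleph_1$ of the random reals. It does not
have strong measure zero there, since that model is dominating in the final one and
\cite{JSW} applies. The remaining extension is by a measure algebra, so the next
lemma finishes the proof.
\end{proof}

\begin{lemma}
If $X\subseteq2^\omega$ does not have strong measure zero, then the measure algebra on
$2^I$, for infinite $I$, forces that $F[X]\notin\N$ for some continuous
$F:2^\omega\to2^\omega$.
\end{lemma}

\begin{proof}
By the assumption on $X$, there are integers $n_k$ with the following property.
Whenever $S_k\subseteq2^{n_k}$ and $|S_k|\leq8^k$, some $x\in X$ has
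$x\rest n_k\notin S_k$ for all but finitely many $k$. Use disjoint finite blocks of
coordinates to read off random functions $f_k:2^{n_k}\to2$. Put
$F(x)(k)=f_k(x\rest n_k)$.

Suppose that a positive set $B$ forces that $F[X]$ is covered by a null set that is
closed under finite changes. Represent this null set by a Baire set
$C\subseteq2^I\times2^\omega$ with null sections. Let $P$ be the product measure on the
pairs $(v,z)\in2^I\times2^\omega$. Choose a compact Baire set
$K\subseteq(B\times2^\omega)\setminus C$ with $P(K)>0$. For $s\in2^{n_k}$ let $h_s$ be
the conditional $P$-expectation of $1_K\cdot(-1)^{z(k)+f_k(s)}$, given
$f_0,\dots,f_{k-1}$ and $z\rest k$. By Bessel's inequality $\sum_sh_s^2\leq1$. So
$$S_k=\Bigl\{s\in2^{n_k}:\int h_s^2\,dP>8^{-k}\Bigr\}$$
has at most $8^k$ elements. Choose $x\in X$ and $l$ such that $2^{1-l}<P(K)$ and
$x\rest n_k\notin S_k$ for all $k\geq l$.

For $l\leq k\leq\omega$ let $P_k$ be the distribution obtained from $P$ by overwriting
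$z(j)$ with $F(x)(j)$ for $l\leq j<k$. For finite $k$, the density of $P_k$ is at most
$2^k$, and it depends only on $f_0,\dots,f_{k-1}$ and $z\rest k$. The density of
$P_{k+1}$ with respect to $P_k$ is $1+(-1)^{z(k)+f_k(s)}$, where $s=x\rest n_k$. Hence
$$|P_{k+1}(K)-P_k(K)|=\Bigl|\int h_s\,dP_k\Bigr|
\leq\Bigl(2^k\int h_s^2\,dP\Bigr)^{1/2}\leq2^{-k}.$$
Since $P_k\to P_\omega$ weakly and $K$ is closed, $P_\omega(K)\geq P(K)-2^{1-l}>0$. So
for a positive set of $v\in B$, some finite change of $F(x)$ is outside $C_v$. This is
a contradiction.
\end{proof}

\section{More on $\NON(\J)$}\label{more}

Under $\CH$ a Luzin set belongs to $\NON^\star(\N)$, so Theorem \ref{measure} covers all
possible values of the continuum. The same is true of Theorem \ref{main}.

\begin{theorem}
If $\cf(2^{\aleph_0})=\omega_1$, then there is a $\sigma$-ideal $\J$ on $2^\omega$ such
that $\non(\J)=\aleph_1$ and $\NON(\J)$ has an uncountable member.
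\end{theorem}

\begin{proof}
For an uncountable $Y\subseteq2^\omega$ let $\J_Y$ be the ideal of sets whose
intersection with $Y$ is countable. Then $\non(\J_Y)=\aleph_1$.

Under $\CH$ take $\J=\N$ and a Luzin set. Its continuous images are concentrated on
countable sets, and hence are null. Otherwise fix $X$ of size $\aleph_1$. Write the set
of continuous maps from $X$ to $2^\omega$ as an increasing union of families
${\mathcal C}_\xi$, $\xi<\omega_1$, each of size less than $2^{\aleph_0}$. Choose distinct
reals $y_\xi\notin\bigcup\{F[X]:F\in{\mathcal C}_\xi\}$, and put
$Y=\{y_\xi:\xi<\omega_1\}$. Then $X\in\NON(\J_Y)$.
\end{proof}

The ideals $\J_Y$ also show that random reals cannot give Theorem \ref{main}. The model
of Theorem \ref{measure} contains a Sierpi\'nski set $X$. Let $Y$ be an uncountable
universal measure zero set, and let $F:2^\omega\to2^\omega$ be continuous. After the
atoms of the image measure are removed from $Y$, the preimage of $Y$ under $F$ is
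null. So $F[X]\cap Y$ is countable, and $X\in\NON^\star(\J_Y)$.

Our model satisfies ${\mathfrak b}=\aleph_2$, and the construction treats only targets
$Y$ of size $\aleph_1$. We do not know whether $\non(\N)=\aleph_1$ and
$2^{\aleph_0}>\aleph_2$ are consistent with the statement that
$\NON^\star(\J)=[2^\omega]^{<\non(\J)}$ whenever $\non(\J)<2^{\aleph_0}$.

\end{document}
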